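# Solid closure in characteristic zero and base loci on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a finitely generated $\mathbb C$-algebra and $I\subset R$ an ideal of finite colength. We determine Hochster's solid closure $I^\star$ in every dimension. An element lies in $I^\star$ if and only if it lies in the solid closure of $I$ on every subvariety of $\operatorname{Spec}R$ of dimension at most two. Equivalently, a natural section of the projectivized syzygy bundle avoids the diminished base locus of the tautological class. The proof rests on a result about big divisors: every point of the diminished base locus is the image of a component of the negative part of a Zariski decomposition on a surface. We also characterize the affine bundles over a projective manifold that have the largest possible cohomological dimension.

## 1. Introduction

We study two problems, and reduce both to surfaces. The first, treated in section 2, is to find a geometric reason why a point lies in the diminished base locus of a divisor. The second, treated in section 3, is our main goal: to describe solid closure in characteristic zero in dimension greater than two. The two are linked by the affine bundle of solutions of an equation $f_1u_1+\dots+f_nu_n+f=0$. Linear functionals on its coordinate ring are sections of powers of a line bundle on a projective bundle, and their existence is a question about base loci.

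In section 2 we consider a big divisor $D$ on a projective manifold $W$. Its diminished base locus $\mathbf B_-(D)$ contains every curve on which $D$ has negative degree. On a surface it is the support of the negative part of the Zariski decomposition. In general it is the set of points of positive asymptotic multiplicity ([Na04], [ELMNP06]), and it can be larger than the union of the negative curves [BDPP13, §6]. We show that surfaces account for all of it.

**Theorem A.** *Let $D$ be a big divisor on a projective manifold $W$ of dimension at least two. Let $x\in\mathbf B_-(D)$ and let $W'\subsetneq W$ be Zariski closed. Then there are a smooth projective surface $S$ and a morphism $g:S\to W$ such that $g(S)\not\subset W'$, the divisor $g^*D$ is big, and some component of the negative part of $g^*D$ is mapped to $x$.*

In section 3 we turn to solid closure. Hochster [Ho94] introduced this operation $I\mapsto I^\star$ as a version of tight closure that makes sense in every Noetherian ring. For affine algebras of positive characteristic the two closures agree. In characteristic zero they do not: Roberts [Ro94] proved that
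$$x^2y^2z^2\in(x^3,y^3,z^3)^\star\quad\text{in }\mathbb C[x,y,z],$$
whereas every ideal of a regular ring is tightly closed. This leaves the problem of saying what solid closure is in characteristic zero.

For homogeneous primary ideals in graded rings of dimension two, the problem was solved by Brenner. He translated it into the affineness of a torsor under a syzygy bundle on a curve [Br03a], and decided this by the Harder–Narasimhan filtration [Br06]. Brenner and Stäbler compared the answer with dagger closure [BrSt13]. In higher dimension Brenner changed the definition so as to exclude Roberts's example [Br03b]. We know of no description in the literature of solid closure itself in dimension at least three. The following theorem gives one for ideals of finite colength, with no grading and no condition on the singularities.

**Theorem B.** *Let $R$ be a finitely generated $\mathbb C$-algebra, $I\subset R$ an ideal with $\dim_{\mathbb C}R/I<\infty$, and $f\in R$. Then $f\in I^\star$ if and only if the image of $f$ lies in $(I\cdot R/\mathfrak p)^\star$ for every prime $\mathfrak p$ with $\dim R/\mathfrak p\le2$.*

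Thus solid closure is tested on surfaces, as integral closure is tested on curves. Theorem 3.5 adds an equivalent numerical criterion. Roberts's example becomes a consequence of the Briançon–Skoda theorem in dimension two, and corollary 3.6 computes the whole solid closure in that case. The same example shows that theorem B is false in positive characteristic.

In section 4 we apply the method to an affine bundle over a projective manifold $X$. We determine when its cohomological dimension equals $\dim X$.

## 2. Base loci and surfaces

Subsections 2.1 and 2.2 state the known results that we need, and theorem A is proved in 2.3. All varieties are defined over $\mathbb C$.

### 2.1 The diminished base locus

Let $D$ be a divisor on a projective manifold $W$ of dimension $N$, and let $\mathbf B(D)$ be its stable base locus. The *diminished base locus* $\mathbf B_-(D)$ is the union of the sets $\mathbf B(D+A)$ over all ample $\mathbb Q$-divisors $A$. If $D$ is big, put
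$$\sigma_x(D)=\inf_k\tfrac1k\operatorname{mult}_x|kD|.$$

**Lemma 2.1.** a) *A point $x$ lies outside $\mathbf B_-(D)$ if and only if there is a divisor $A_0$ such that $x$ is not a base point of $|kD+A_0|$ for any $k\ge1$.*

b) *If $D$ is big, then $x\in\mathbf B_-(D)$ if and only if $\sigma_x(D)>0$.*

*Proof.* Both parts go back to Nakayama [Na04]. Part b) is [ELMNP06, Proposition 2.8]. We recall the argument for a).

Let $A$ be very ample and $x\notin\mathbf B_-(D)$. Then $x\notin\mathbf B(kD+A)$, so the asymptotic multiplier ideal $\mathcal J(\|kD+A\|)$ is trivial at $x$. Its twist by $K_W+(N+1)A+(kD+A)$ is globally generated [La04, Corollary 11.2.13]. Hence we can take $A_0=K_W+(N+2)A$.

Conversely, suppose $A_0$ exists and let $A'$ be an ample $\mathbb Q$-divisor. For large $k$ the divisor $A'-\frac1kA_0$ is ample, so $x\notin\mathbf B(D+A')$. ∎

Recall that a big divisor on a smooth projective surface has a Zariski decomposition $P+Z$. Here $P$ is nef and $Z$ is an effective $\mathbb Q$-divisor. The components of $Z$ are orthogonal to $P$ and have negative definite intersection matrix. They lie in the base locus of the divisor.

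### 2.2 Volumes and moving parts

Let $L$ be a big $\mathbb Q$-divisor on $W$. For sufficiently divisible $k$, let $\pi_k:W_k\to W$ be a resolution of the base ideal of $|kL|$. Write
$$\pi_k^*L\sim_{\mathbb Q}M_k+F_k,$$
where $kM_k$ is base point free and $kF_k$ is the fixed divisor. Limits are taken along $k=j!$, $j\to\infty$.

**Proposition 2.2** (Fujita; Boucksom–Favre–Jonsson; Ein–Lazarsfeld–Mustaţă–Nakamaye–Popa).

a) *$M_k^N\to\operatorname{vol}(L)$.*

b) *The volume is a $C^1$ function on the big cone, and for every $\mathbb Q$-divisor $G$,*
$$M_k^{N-1}\cdot\pi_k^*G\ \longrightarrow\ \frac1N\,\frac{d}{ds}\Big|_{s=0}\operatorname{vol}(L+sG).$$

c) *If $G=E$ is a prime divisor and this limit is positive, then $M_k^{N-1}\cdot\tilde E$ has the same limit, where $\tilde E$ is the strict transform.*

Part a) is [La04, Theorem 11.4.11]. Part b) is [BFJ09, Theorem A], since the moving parts compute the positive intersection product $\langle L^{N-1}\rangle$. In c), the limit in b) is the restricted volume of $L$ on $E$, by [BFJ09, Theorem B]. Since it is positive, $E$ is not contained in the augmented base locus, and the restricted volume is the limit of $M_k^{N-1}\cdot\tilde E$ [ELMNP09, Theorems 5.7 and 2.13].

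We also use the Khovanskii–Teissier inequality [La04, §1.6]. For nef classes $M,A$ on an irreducible projective variety of dimension $r$,
$$M^{r-1}\cdot A\ge(M^r)^{(r-1)/r}(A^r)^{1/r}.\tag{2.1}$$

### 2.3 Detection on surfaces

The surface in theorem A will be a complete intersection in the moving part of a linear system. We force that system to vanish at $x$ slightly more than it can without losing volume. The estimate on the surface is modelled on the domination principle of pluripotential theory. The statement itself is an algebraic analogue of Poletsky's computation of envelopes by discs [Po91].

**Theorem A.** *Let $D$ be a big divisor on a projective manifold $W$ of dimension $N\ge2$. Let $x\in\mathbf B_-(D)$ and let $W'\subsetneq W$ be Zariski closed. Then there are a smooth projective surface $S$ and a morphism $g:S\to W$ such that $g(S)\not\subset W'$, the divisor $g^*D$ is big, and some component of the negative part of $g^*D$ is mapped to $x$.*

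*Proof.* Blow up $x$ and let $E$ be the exceptional divisor. We use the same letter for a divisor and its pullbacks. By lemma 2.1, $\sigma=\sigma_x(D)$ is positive.

On the blow-up write $D\sim_{\mathbb Q}A+\Delta$, with $A$ ample and $\Delta$ effective. Fix a rational number $\varepsilon\in(0,1)$ with
$$\varepsilon\operatorname{mult}_E\Delta\le\sigma/2,$$
and put $\alpha=(A^{N-1}\cdot E)^{1/(N-1)}>0$.

*Choice of the linear system.* Let $D_t=D-tE$. For $0\le t\le\sigma$ we have $\operatorname{vol}(D_t)=\operatorname{vol}(D)$. Let $t_0\ge\sigma$ be the largest $t$ for which this equality holds. By proposition 2.2 b), the function
$$\mu(t)=-\frac1N\frac d{dt}\operatorname{vol}(D_t)$$
is continuous near $t_0$. It vanishes at $t_0$, because the volume is constant on $[0,t_0]$. By the mean value theorem there are rational $t>t_0$, arbitrarily close to $t_0$, with $\mu(t)>0$.

Since $(N-2)/(N-1)<1$, we can choose such a $t$ so that $\mu=\mu(t)$ satisfies
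$$\frac{\varepsilon\sigma}2\,\alpha\,\mu^{(N-2)/(N-1)}>t\mu+\frac{(t\mu)^2}{\operatorname{vol}(D_t)}.\tag{2.2}$$

Apply 2.2 to $L=D_t$. Put $M=M_k$ and $F=F_k+t\pi_k^*E$, so that $D\sim_{\mathbb Q}M+F$ and $F\ge t\tilde E$. Proposition 2.2, with $G=D_t$ and with $G=E$, gives
$$M^N\to\operatorname{vol}(D_t),\qquad M^{N-1}\cdot\tilde E\to\mu,$$
$$M^{N-1}\cdot F=M^{N-1}\cdot D_t+t\,M^{N-1}\cdot\pi_k^*E-M^N\to t\mu.$$
Now apply (2.1) on $\tilde E$. By (2.2), we can fix a large $k$ for which $M$ is big and
$$\frac{\varepsilon\sigma}2\,M^{N-2}\cdot A\cdot\tilde E>M^{N-1}\cdot F+\frac{(M^{N-1}\cdot F)^2}{M^N}.\tag{2.3}$$

*Choice of the surface.* Let $S$ be the intersection of $N-2$ general members of $|kM|$, and let $g:S\to W$ be the induced map. The system is free and $M$ is big, so $S$ is smooth and connected by Bertini's theorem.

The surface $S$ is not contained in the preimage of $W'$, nor in the support of $F+\Delta$. It meets the intersection of any two distinct components of $F+\Delta$ in a finite set. The divisor $g^*D$ is big, because $M|_S$ is nef and big.

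From now on all divisors are restricted to $S$, and we write $E_S=\tilde E|_S$. Multiplying (2.3) by $k^{N-2}$ gives
$$\frac{\varepsilon\sigma}2\,A\cdot E_S>M\cdot F+\frac{(M\cdot F)^2}{M^2}.\tag{2.4}$$

*The negative part.* Let $g^*D=P+Z$ be the Zariski decomposition. Every component of $E_S$ is mapped to $x$. So it suffices to show that $Z$ and $E_S$ have a common component. Suppose that they do not, and put
$$P'=(1-\varepsilon)P+\varepsilon A,\qquad Z'=(1-\varepsilon)Z+\varepsilon\Delta.$$
Then $P'$ is nef, $Z'$ is effective, and $P'-M\equiv F-Z'$.

Write $F-Z'=G^+-G^-$, with $G^\pm$ effective and without common components. We have $G^+\le F$. Along the components of $E_S$, the coefficients of $F-Z'$ are at least those of $(t-\varepsilon\operatorname{mult}_E\Delta)E_S$. Hence $G^+\ge\frac\sigma2E_S$, and so
$$P'\cdot G^+\ge\frac\sigma2\,P'\cdot E_S\ge\frac{\varepsilon\sigma}2\,A\cdot E_S.$$

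On the other hand $0\le M\cdot G^+\le M\cdot F$. The Hodge index theorem gives $(G^+)^2\le(M\cdot G^+)^2/M^2$. Therefore
$$P'\cdot G^+=M\cdot G^++(G^+)^2-G^+\cdot G^-\le M\cdot F+\frac{(M\cdot F)^2}{M^2}.$$
These two estimates contradict (2.4). ∎

## 3. Solid closure and the syzygy bundle

We first recall Hochster's definitions, and then express the relevant functionals as sections of line bundles. If the base locus misses a certain point, lemma 2.1 produces these sections. If it does not, theorem A produces a surface on which they cannot exist.

### 3.1 Background on solid closure

A module $M$ over a domain $T$ is *solid* if $\operatorname{Hom}_T(M,T)\ne0$. Let $R$ be Noetherian, $I=(f_1,\dots,f_n)$ and $f\in R$. The *forcing algebra* is
$$B=R[u_1,\dots,u_n]/(f_1u_1+\dots+f_nu_n+f).$$
By definition, $f\in I^\star$ if $B\otimes_RT$ is solid over $T$ whenever $T$ is the quotient, by a minimal prime, of the completion of $R$ at a maximal ideal. The set $I^\star$ is an ideal and does not depend on the generators of $I$.

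We use two results from [Ho94, §§2 and 5].

**Proposition 3.1** (Hochster). a) *A module $M$ over a complete local domain $(T,\mathfrak n)$ of dimension $d$ is solid if and only if $H^d_{\mathfrak n}(M)\ne0$.*

b) *(Persistence.) For every homomorphism $R\to R'$ of Noetherian rings, $I^\star R'\subset(IR')^\star$.*

In particular, suppose that $f\in I^\star$ and that $R\to T$ is a homomorphism to a complete local domain. Then there is a nonzero $R$-linear map $B\to T$.

### 3.2 Functionals as sections

Throughout this subsection and in theorem 3.5, $R$ is a normal domain of dimension $d\ge2$, finitely generated over $\mathbb C$. The ideal $I$ is primary to the maximal ideal $\mathfrak m$ of a point $y\in Y=\operatorname{Spec}R$.

Choose a normal projective compactification $\bar Y$ with a very ample effective divisor $H$ whose support is $\bar Y\setminus Y$. Extend $I$ to an ideal sheaf $\mathcal I$ that is trivial away from $y$. After replacing $H$ by a multiple, $f$ is a section of $\mathcal O(H)$ and $\mathcal I(H)$ is globally generated. We take for $f_1,\dots,f_n$ a basis of $H^0(\bar Y,\mathcal I(H))$, and put $f_0=f$.

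Let $X\to\bar Y$ be a projective resolution on which $\mathcal I\mathcal O_X$ is invertible. Let $X^0$ be the preimage of $Y$, so that $\Gamma(X^0,\mathcal O)=R$. The element $f$ is integral over $I$ exactly when $f\in I\mathcal O_{X^0}$. The other case is settled by curves.

**Lemma 3.2.** *If $f$ is not integral over $I$, there is a prime $\mathfrak p$ with $\dim R/\mathfrak p\le1$ and $f\notin(I\cdot R/\mathfrak p)^\star$.*

*Proof.* Along some prime divisor of $X^0$ we have $\operatorname{ord}f<\operatorname{ord}I$. Take a curve that is smooth and transverse to this divisor at a general point, and let $T$ be its completed local ring there. The same inequality holds in $T$. The map $R\to T$ factors through a domain $R/\mathfrak p$ of dimension at most one.

Let $\phi:B\to T$ be $R$-linear, and let $\mathfrak a$ be the ideal generated by its image. The forcing equation gives $f\mathfrak a\subset I\mathfrak a$, so $\mathfrak a=0$. The lemma follows by persistence. ∎

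Assume now that $f$ is integral over $I$. The *syzygy bundle* $V$ is defined by
$$0\to V\to\mathcal O_X^{\,n+1}\xrightarrow{(f_0,\dots,f_n)}\mathcal I\mathcal O_X(H)\to0.$$
The coordinates $u_0,\dots,u_n$ are sections that generate $V^*$. Since $f_1,\dots,f_n$ already generate $\mathcal I\mathcal O_X(H)$, the section $u_0$ vanishes nowhere.

Let $W=\mathbb P(V)$ be the bundle of lines in $V^*$, and let $\zeta$ be the class of $\mathcal O_W(1)$. The line spanned by $u_0$ defines a section $\Sigma\subset W$, which we identify with $X$. We write $W_y$ for the fibre of $W\to\bar Y$ over $y$.

**Lemma 3.3.** *For large $m$ the divisor $D=\zeta+mH$ is big, and the base locus of $|D|$ is contained in $W_y$.*

*Proof.* Let $\mathcal K$ be the kernel of $(f_0,\dots,f_n):\mathcal O_{\bar Y}^{n+1}\to\mathcal O_{\bar Y}(H)$. Its pullback maps to $V$, and this map is an isomorphism away from the fibre over $y$.

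Choose $m$ so that $\mathcal K((m-1)H)$ is globally generated. Away from $W_y$, the system $|\zeta+(m-1)H|$ is then free and embeds the fibres of $W\to X$. Adding $H$ gives a birational map. ∎

We fix such a divisor $D$. Let $B_k$ be the part of degree $k$ of the graded ring $R[u_0,\dots,u_n]/(\sum_{i=0}^nf_iu_i)$. Setting $u_0=1$ identifies $B$ with the direct limit of the $B_k$ under multiplication by $u_0$.

**Lemma 3.4.** *Let $X'$ be an integral scheme with a morphism to $X^0$ whose image is not contained in the fibre over $y$. Then*
$$\operatorname{Hom}_R\big(B_k,\Gamma(X',\mathcal O)\big)=\operatorname{Hom}_{X'}(S^kV^*,\mathcal O)=H^0(X',S^kV).$$
*The section corresponding to $\phi$ is the polynomial function $\xi\mapsto\phi(\xi^k)$ on $V^*$. In particular, its value along $\Sigma$ is $\phi(u_0^k)$.*

*Proof.* The map $B_k\otimes_R\mathcal O_{X'}\to S^kV^*$ is surjective and is an isomorphism away from $y$. Its kernel is therefore torsion, which gives the first equality. The second is the isomorphism $(S^kV^*)^*\cong S^kV$, valid in characteristic zero. ∎

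### 3.3 The criterion

**Theorem 3.5.** *In the setting of 3.2, with $f$ integral over $I$, the following are equivalent:*

a) *$f\in I^\star$.*

b) *$f\in(I\cdot R/\mathfrak p)^\star$ for every prime $\mathfrak p$ with $\dim R/\mathfrak p\le2$.*

c) *$\Sigma\cap\mathbf B_-(D)=\emptyset$.*

d) *Some point of $\Sigma\cap W_y$ lies outside $\mathbf B_-(D)$.*

*Proof.* The implication a) ⇒ b) is persistence, and c) ⇒ d) is clear.

*b) ⇒ c).* Suppose that $x\in\Sigma\cap\mathbf B_-(D)$. Apply theorem A with $W'=W_y$. We obtain $g:S\to W$, a Zariski decomposition $g^*D=P+Z$, and a component $C$ of $Z$ with $g(C)=\{x\}$. Let $z>0$ be the coefficient of $C$ in $Z$. The components of $Z$ lie in the base locus of $|g^*D|$. By lemma 3.3, all of them are mapped to $y$.

The image of $S$ in $\bar Y$ contains $y$. It defines a prime $\mathfrak p\subset R$ with $\dim R/\mathfrak p\le2$. Let $S\to S'\to\bar Y$ be the Stein factorization, and let $y'\in S'$ be the image of $C$. Put
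$$T=\hat{\mathcal O}_{S',y'},\qquad\hat S=S\times_{S'}\operatorname{Spec}T.$$
Since $S'$ is normal and excellent, $T$ is a domain and $\hat S$ is regular. By flat base change $\Gamma(\hat S,\mathcal O)=T$, so $\hat S$ is integral. It dominates $S$, and its closed fibre is the fibre of $S$ over $y'$. Let $v$ be the order of vanishing along $C\subset\hat S$.

By b) and persistence there is a nonzero $R$-linear map $\phi:B\to T$. Choose $b\in B$ for which $\nu=v(\phi(b))$ is minimal, and replace $\phi$ by $\phi(b\,\cdot\,)$. Then
$$v(\phi(1))=\nu,\qquad v(\phi(b'))\ge\nu\quad\text{for all }b'\in B.\tag{3.1}$$

By lemma 3.4, the composite $B_k\to B\to T$ gives a map $S^kV^*\to\mathcal O$ on $\hat S$. Restrict it to the line subbundle $g^*\mathcal O(-k)$. This gives a section $s_k$ of $g^*\mathcal O(k)$ on $\hat S$. We estimate $v(s_k)$ in two ways.

Since $g(C)\subset\Sigma$, the line $g^*\mathcal O(-1)$ is generated at the generic point of $C$ by an element
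$$\xi=u_0+\sum_{i=0}^na_iu_i,\qquad v(a_i)>0.$$
Expand $\phi(\xi^k)$. The first term is $\phi(1)$, and by (3.1) every other term has order greater than $\nu$. Hence
$$v(s_k)=\nu\quad\text{for all }k.\tag{3.2}$$

In particular $s_k\ne0$. Let $Z_0$ be the part of $Z$ lying over $y'$. It is a union of connected components of $Z$, because every component of $Z$ is contracted in $S'$. The divisor $H$ is trivial on $\hat S$. So $\operatorname{div}(s_k)-kZ_0$ has degree zero on every component of $Z_0$.

Write this divisor as $G^+-G^-$, with $G^\pm$ effective and without common components. Then $G^-$ is supported on $Z_0$, and
$$(G^-)^2=G^+\cdot G^-\ge0.$$
Negative definiteness gives $G^-=0$. Thus $v(s_k)\ge kz$, which contradicts (3.2) for large $k$.

*d) ⇒ a).* Let $x\in\Sigma\cap W_y$ lie outside $\mathbf B_-(D)$, and let $A_0$ be given by lemma 2.1. Write $A_0\sim r\zeta+G$, with $G$ a divisor on $X$. The divisor $H$ is trivial on $X^0$. So for every large $k$ there is a section of $S^kV\otimes\mathcal O(G)$ on $X^0$ whose value along $\Sigma$ generates $\mathcal O(G)$ at $x$.

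The morphism $X^0\to Y$ is birational and $Y$ is affine. Hence $\mathcal O(-G)$ has a nonzero section $h$ on $X^0$. Let $e$ be its order of vanishing at $x$. Multiplying by $h$ and using lemma 3.4, we obtain $R$-linear maps $\phi_k:B_k\to R$ such that $c_k=\phi_k(u_0^k)$ has order exactly $e$ at $x$. As $x$ lies over $y$,
$$c_k\notin\mathfrak m^{e+1}\quad\text{for all large }k.\tag{3.3}$$

Let $\hat R$ be the $\mathfrak m$-adic completion of $R$, which is a domain. The module $H^d_{\mathfrak m}(R)$ is faithful over $\hat R$, being the Matlis dual of the canonical module. It is an increasing union of submodules of finite length, whose annihilators decrease to zero. By Chevalley's lemma, one of these submodules $Q$ has annihilator contained in $\mathfrak m^{e+1}\hat R$.

Suppose that $H^d_{\mathfrak m}(B)=0$. Local cohomology commutes with direct limits, and $Q$ is finitely generated. So for large $k$, the map $H^d_{\mathfrak m}(R)\to H^d_{\mathfrak m}(B_k)$ induced by $u_0^k$ kills $Q$. Composing with $\phi_k$ gives $c_kQ=0$, which contradicts (3.3).

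Hence $H^d_{\mathfrak m}(B\otimes_R\hat R)=H^d_{\mathfrak m}(B)\ne0$, and $B\otimes_R\hat R$ is solid by proposition 3.1. At the other maximal ideals $I$ is the unit ideal, and there is no condition. Thus $f\in I^\star$. ∎

**Theorem B.** *Let $R$ be a finitely generated $\mathbb C$-algebra, $I\subset R$ an ideal with $\dim_{\mathbb C}R/I<\infty$, and $f\in R$. Then $f\in I^\star$ if and only if the image of $f$ lies in $(I\cdot R/\mathfrak p)^\star$ for every prime $\mathfrak p$ with $\dim R/\mathfrak p\le2$.*

*Proof.* One direction is persistence. For the other, suppose that $f\notin I^\star$. Then $B\otimes_RT$ is not solid for some $T=\hat R_{\mathfrak m}/\mathfrak q$, where $\mathfrak q$ is a minimal prime. Necessarily $I\subset\mathfrak m$.

Let $T'$ be the normalization of $T$. It is a finite torsion-free $T$-module, so it embeds in a free $T$-module. A nonzero $R$-linear map $B\to T'$ would therefore give a nonzero $R$-linear map $B\to T$. Hence $B\otimes_RT'$ is not solid over $T'$.

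By excellence, $T'$ is the completion of the normalization of $R_{\mathrm{red}}$ at a maximal ideal $\mathfrak m'$. Invert one element outside $\mathfrak m'$ to obtain a normal domain $R'$ in which $IR'$ is $\mathfrak m'$-primary. Then $f\notin(IR')^\star$.

There is a prime $\mathfrak p'\subset R'$ with $\dim R'/\mathfrak p'\le2$ and $f\notin(I\cdot R'/\mathfrak p')^\star$. If $\dim R'\le2$, take $\mathfrak p'=0$. Otherwise use lemma 3.2 or theorem 3.5.

Let $\mathfrak p$ be the preimage of $\mathfrak p'$ in $R$. Then $\dim R/\mathfrak p\le2$, and persistence gives $f\notin(I\cdot R/\mathfrak p)^\star$. ∎

The next corollary shows how the theorem carries computations from dimension two to all dimensions.

**Corollary 3.6.** *Let $R=\mathbb C[x_1,\dots,x_d]$ with $d\ge2$, and let $\mathfrak m=(x_1,\dots,x_d)$. If $I$ is generated by a regular sequence of $d$ forms of degree $t$, then*
$$I^\star=I+\mathfrak m^{2t}.$$

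*Proof.* The ideal $\mathfrak m^{2t}$ is integral over $I^2$. On a subvariety of dimension at most two, $I$ has a reduction $J$ with two generators near the origin.

The Briançon–Skoda theorem of [HoHu90], applied by reduction modulo $p$, puts the integral closure of $J^2$ in the tight closure of $J$. In characteristic zero, tight closure is contained in solid closure [Ho94]. So theorem B gives $\mathfrak m^{2t}\subset I^\star$.

For the other inclusion, let $g_1,\dots,g_d$ be a general basis of the forms of degree $t$ in $I$. Then $R'=R/(g_3,\dots,g_d)$ is the coordinate ring of a smooth complete intersection curve, and it is normal. Brenner's description of parameter ideals in normal graded rings of dimension two and characteristic zero [Br03a] gives
$$\big((g_1,g_2)R'\big)^\star=(g_1,g_2)R'+R'_{\ge2t}.$$
By persistence, $I^\star\subset I+\mathfrak m^{2t}$. ∎

In particular $(x^3,y^3,z^3)^\star=(x^3,y^3,z^3,x^2y^2z^2)$. So Roberts's element generates the closure modulo the ideal.

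**Remark.** The finite colength of $I$ enters through lemma 3.3. It ensures that the whole negative part $Z$ is contracted in $\bar Y$. Our argument does not decide whether theorem B holds for arbitrary ideals.

## 4. Affine bundles of maximal cohomological dimension

Let $X$ be a projective manifold of dimension $n$, and let
$$0\to K\to V\to\mathcal O_X\to0$$
be an extension of vector bundles. The preimage of the section $1$ is an affine bundle $p:U\to X$. The quotient $V\to\mathcal O_X$ defines a section $\Sigma\subset\mathbb P(V)$, and we again write $\zeta$ for the tautological class.

The cohomological dimension $\operatorname{cd}U$ is the largest $i$ such that $H^i(U,\mathcal F)\ne0$ for some algebraic coherent sheaf $\mathcal F$. Since $p$ is an affine morphism, $\operatorname{cd}U\le n$.

**Theorem 4.1.** *We have $\operatorname{cd}U=n$ if and only if $\Sigma\not\subset\mathbf B_-(\zeta)$. In particular, $\operatorname{cd}U=n$ whenever $K$ is nef.*

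*Proof.* Put $\mathcal A=p_*\mathcal O_U=\varinjlim S^kV^*$. Every coherent sheaf on $U$ is a quotient of a sum of line bundles pulled back from $X$. So $\operatorname{cd}U=n$ if and only if
$$H^n(X,\mathcal A\otimes\omega_X\otimes G^{-1})\ne0$$
for some line bundle $G$. By Serre duality, the dual of this space is
$$\operatorname{Hom}(\mathcal A,G)=\varprojlim H^0(X,S^kV\otimes G).\tag{4.1}$$

Suppose that $\phi:\mathcal A\to G$ is nonzero. Precompose it with multiplication by a suitable section of an ample twist of $\mathcal A$, and twist $G$ accordingly. We may then assume that $\phi(1)\ne0$. Choose $x\in\Sigma\cong X$ at which $\phi(1)$ does not vanish. The restriction of $\phi$ to $S^kV^*$ is a section of $\mathcal O(k)\otimes G$ that does not vanish at $x$. By lemma 2.1, $x\notin\mathbf B_-(\zeta)$.

Conversely, let $x\in\Sigma\setminus\mathbf B_-(\zeta)$. By lemma 2.1 there is a line bundle $G$ such that $H^0(S^kV\otimes G)\to H^0(G)$ is nonzero for all large $k$. The spaces in (4.1) are finite dimensional, so the inverse system satisfies the Mittag-Leffler condition. Its limit maps onto the stable image in $H^0(G)$, which is nonzero.

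Finally, if $K$ is nef then so is $V$, and $\mathbf B_-(\zeta)$ is empty. ∎
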